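\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Linear Contracts under Exploration: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Liu} shows that linear contracts remain max-min optimal when a principal hires finitely many agents in turn and learns about their unknown action sets from their choices. We give a short, self-contained proof. We record a history as a table of surpluses and incentive gaps. The continuation value is convex and nondecreasing in the entries of this table. One separating hyperplane then turns an arbitrary contract into a mixture of a linear contract and the contracts used before. The argument covers independent, advancing and constant technology together, applies after every feasible history, and includes the existence of optimal contracts.
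\end{abstract}

\section{Introduction}
Whoever writes an incentive contract seldom knows everything the other party can do. \citet{Carroll} models this by letting the principal know only part of the agent's action set and rank contracts by their worst case over the rest. A linear contract is then optimal. To find it, one separates two convex sets and reads the contract off the hyperplane.

\citet{Liu} asks whether this conclusion survives when the principal can learn. She hires $T$ agents in turn and sees the action that each takes, so a contract is also an experiment. The agents' action sets may be unrelated (\emph{independent technology}), growing (\emph{advancing technology}) or identical (\emph{constant technology}). In the first two cases a linear contract is optimal after every feasible history; see Liu's Section~2.5 and Theorem~1. In the third, a choice also reveals that nothing better was available. Liu's Theorem~2 states that some convex combination of a linear contract and the earlier contracts is then optimal, so that contracts are linear on the path.

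The constant-technology theorem is the hard one. Its proof solves the final period in closed form and extends the value to a convex set of states by a two-branch recursion. It carries convexity, lower semicontinuity and four monotonicity properties through an induction. It then extracts the improving contract from an upper payment envelope, using a perturbed convex program, Lagrangian duality and the subgradient sum rule. Does the dynamic theorem need so much more than the static one?

We show that it does not. Our proof (of Theorem~\ref{thm:main}, which contains both of Liu's theorems) has three steps. The first records a history as a table, with a row for each known action and a column for each contract that constrains the technology. A period adds a border to the table. If the contract is a mixture of columns, the border is linear and monotone in the old entries, and so is the principal's payoff. The value of the resulting game on tables is therefore convex and nondecreasing (Lemma~\ref{lem:table}). The second step bounds the guarantee of any contract by this value (Lemma~\ref{lem:value}). We separate the responses that nature can produce from those that would hurt the principal. The latter set is closed downward, so the normal of the hyperplane is a probability vector, and it gives the weights of the mixture. The third step shows that a best mixture exists (Lemma~\ref{lem:exist}).

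The induction starts from the zero function. It needs one monotonicity property, and it needs no envelope, multiplier, subgradient or lower semicontinuity. The three notions differ only in which parts of the border are kept. The only outside results used are the separating hyperplane theorem and the maximum theorem.

\paragraph{Related Literature}
The model and the theorem are due to \citet{Liu}, whose proof is the only earlier one we know. We keep three of its ideas. One is to compare the true value with a convex auxiliary value in which nature's moves need not come from output distributions. Another is to treat separately, by diluting a known action, the contracts under which the agent cannot improve on the known actions. The last is to prove upper semicontinuity by raising costs; our third step is Liu's argument, restated through the maximum theorem. What is new is the table, including the use of its null row to store revealed payoffs, and the separation argument that the table permits.

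Separation is the method of \citet{Carroll} for one period, and \citet{WC} extend it to a broad class of static organizations. In optimization, separating a sublevel set to obtain a single aggregate constraint is known as surrogate duality \citep{Luenberger,GP}. Mixtures of past contracts with a share of output, which we also use to break ties, appear in the static revealed-preference models of \citet{BR} and \citet{AG}. \citet{PT} reprove Carroll's theorem by Lagrangian duality, and \citet{Zuo} derives linearity by concavification when only mean outcomes are known. Neither treats learning across periods.

\medskip
Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} states the theorem and sets up the three steps, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}
\subsection{Notation}
For a compact set $X$, let $\Delta(X)$ be the Borel probability measures on $X$ with the weak topology, and let $\delta_x$ be the point mass at $x$. For a finite set $J$, we view $\Delta(J)$ as the simplex in $\R^J$ with vertices $e_j$. A vector of ones is written $\one$, and inequalities between arrays are entrywise.

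\subsection{Setup}
Output lies in a compact set $Y\subseteq\R_+$ that contains $0$. An \emph{action} $a=(F,c)\in\Delta(Y)\times\R_+$ consists of an output distribution and a cost. A \emph{technology} is a nonempty compact set of actions. Every agent's technology contains a known compact set $A_0$, which includes the null action $(\delta_0,0)$.\footnote{\citet{Liu} also assumes that some known action has positive surplus. We do not need this.} A \emph{contract} is a continuous function $w:Y\to\R_+$ with $w(0)=0$. It is \emph{linear} if $w(y)=sy$, and we write $y$ for the contract with $s=1$.

The agent's payoff and his best responses in a technology $A$ are
\[
\ip wa=\E_F[w(y)]-c,\qquad BR(w\mid A)=\operatorname*{arg\,max}_{a\in A}\ip wa .
\]
The principal's payoff is $\E_F[y-w(y)]=\ip ya-\ip wa$. In each of $T$ periods she offers a contract to a new agent and observes his action. Her discount factor is $\beta\in(0,\infty)$.

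\subsection{Histories and Updating}
A \emph{history} is a list $h=(w_1,a_1,\dots,w_k,a_k)$ with $k\ge0$. Let $\Omega(h)$ be the family of technologies that the principal regards as possible after $h$. At the empty history it consists of all technologies containing $A_0$, and
\begin{equation}\label{eq:update}
\Omega(h,w,a)=
\begin{cases}
\Omega(h)&\text{under independent technology},\\
\{A\in\Omega(h):a\in A\}&\text{under advancing technology},\\
\{A\in\Omega(h):a\in BR(w\mid A)\}&\text{under constant technology}.
\end{cases}
\end{equation}
The empty history is \emph{feasible}, and $(h,w,a)$ is feasible if $h$ is feasible and $a\in BR(w\mid A)$ for some $A\in\Omega(h)$. These are the histories that some sequence of technologies obeying the relevant notion can generate.

The following notation describes all three families at once. The known set $K=K(h)$ is $A_0$ under independent technology and $A_0\cup\{a_1,\dots,a_k\}$ otherwise. The index set $J=J(h)$ is $\{*,0,1,\dots,k\}$ under constant technology and $\{*,0\}$ otherwise. Put
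\[
w_*=y,\qquad w_0=0,\qquad u_*=u_0=0,\qquad u_j=\ip{w_j}{a_j}\quad(1\le j\le k).
\]
\begin{Def}[Row of an action]
For $a=(F,c)\in\Delta(Y)\times\R$, let $r(a)=\big(\ip{w_j}{a}-u_j\big)_{j\in J}$. Call $a$ \emph{compatible} with $h$ if $r_j(a)\le0$ for all $j\ne*$.
\end{Def}
Here $r_*(a)$ is the surplus of $a$, and for $j\ge1$, $-r_j(a)$ is Liu's incentive gap. Negative costs are allowed only for convenience: since $r_0(a)=-c$, every compatible pair is an action.

By \eqref{eq:update}, $\Omega(h)$ consists of the technologies that contain $K$ and have only compatible members. This family is nonempty when $h$ is feasible. It then contains $K$, and also $K\cup\{a\}$ for every compatible $a$.

\subsection{Recursive Payoff Guarantees}
We index guarantees by the number $n$ of periods left. Let $V_0=0$ and, at feasible histories,
\begin{align}
U_n(w\mid h,a)&=\ip ya-\ip wa+\beta V_{n-1}(h,w,a),\notag\\
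U_n(w\mid h)&=\inf_{A\in\Omega(h)}\ \sup_{a\in BR(w\mid A)}U_n(w\mid h,a),\label{eq:U}\\
V_n(h)&=\sup_w U_n(w\mid h).\notag
\end{align}
The supremum over $a$ breaks ties in the principal's favor, continuation value included. Period $t$ of the $T$-period problem corresponds to $k=t-1$ and $n=T-t+1$, but we allow all $k$ and $n$. A \emph{policy} assigns a contract to each history, and it is optimal if that contract attains the optimal guarantee at every feasible history. By \eqref{eq:update} and induction on $n$,
\begin{equation}\label{eq:family}
\Omega(h)=\Omega(h')\quad\Longrightarrow\quad V_n(h)=V_n(h').
\end{equation}

\section{Optimal Contracts}\label{sec:main}
For $\theta\in\Delta(J)$, let $w_\theta=\sum_{j\in J}\theta_jw_j$. Under constant technology these contracts form the convex hull of $0,y,w_1,\dots,w_k$. Under the other two notions they are the linear contracts with shares in $[0,1]$.

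\begin{Thm}[\citealp{Liu}]\label{thm:main}
Under each of the three notions, for every $n\ge1$ and every feasible history $h$, the supremum over best responses in \eqref{eq:U} is attained, and
\[
V_n(h)=\max_{\theta\in\Delta(J(h))}U_n(w_\theta\mid h).
\]
Under independent or advancing technology, some optimal policy is thus linear after every feasible history. Under constant technology, some optimal policy is linear after every feasible history whose contracts are all linear.
\end{Thm}

\subsection{Proof Step 1: A Game on Tables}
\begin{Def}[Table]
A \emph{table} is a real array $S=(S_{ij})_{i\in I,\,j\in J}$, with $J$ finite, a distinguished row $o$ and a distinguished column $*$. We require that $S_{o*}=0$, that column $*$ is bounded above, and that all entries outside column $*$ are nonpositive. Write $S\preceq S'$ if deleting some undistinguished rows and columns of $S'$ (possibly none) leaves a table that is entrywise at least $S$.
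\end{Def}

A feasible history $h$ has a table $S(h)$. List the known actions as $(b_i)_{i\in I}$, with one index for each element of $A_0$ and, unless technology is independent, one for each past period. Row $i$ of $S(h)$ is $r(b_i)$, and $o$ is the index of the null action in $A_0$. Note that row $o$ is $(-u_j)_{j\in J}$. The revealed payoffs are thus entries of the table and need no separate treatment.

A \emph{border} of a table $S$ is a row $z\in\R^J$ together with a column $f\in\R^I$. It is \emph{legal} if $f\le0$ and $z_j\le0$ for all $j\ne*$. A legal border gives a new table $S[z,f]$, equal to
\[
S\ \ \text{(independent)},\qquad
\begin{pmatrix}S\\ z\end{pmatrix}\ \ \text{(advancing)},\qquad
\begin{pmatrix}S&f\\ z&0\end{pmatrix}\ \ \text{(constant)}.
\]

A period of contracting adds a border to $S=S(h)$. Suppose that $a$ is a best response to $w$ in some technology in $\Omega(h)$, and set
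\[
z=r(a),\qquad f_i=\ip w{b_i}-\ip wa .
\]
This border is legal, because $a$ is compatible and is weakly preferred to every known action. The definitions give
\begin{equation}\label{eq:border}
S(h,w,a)=S[z,f],\qquad \ip ya-\ip wa=z_*+f_o .
\end{equation}
Moreover, $\ip{w_\theta}{b}=\theta\cdot r(b)+\sum_j\theta_ju_j$ for every action $b$. Hence
\begin{equation}\label{eq:mixcol}
f=S\theta-(\theta\cdot z)\one\qquad\text{when }w=w_\theta .
\end{equation}

These formulas suggest a game that can be played on any table. The principal picks $\theta$, and nature picks any row $z$ that makes the border \eqref{eq:mixcol} legal. Formally, let $W_0=0$ and
\begin{align}
G_n(S,z,f)&=
\begin{cases}
z_*+f_o+\beta W_{n-1}(S[z,f])&\text{if $(z,f)$ is legal},\\
+\infty&\text{otherwise},
\end{cases}\notag\\
W_n(S)&=\sup_{\theta\in\Delta(J)}\ \inf_{z\in\R^J}\ G_n\big(S,z,S\theta-(\theta\cdot z)\one\big).\label{eq:W}
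\end{align}

\begin{Lem}\label{lem:table}
For every $n\ge1$, $W_n$ is finite, is convex on the tables with given rows and columns, and is nondecreasing with respect to $\preceq$. For each table $S$, the function $G_n(S,z,f)$ is convex and nondecreasing in $(z,f)$, and is finite exactly at legal borders.
\end{Lem}

\subsection{Proof Step 2: Bounding Every Contract by the Game}
The game on tables restricts the principal to mixtures and gives nature more freedom. Neither change lowers the value.

\begin{Lem}\label{lem:value}
For every $n\ge1$ and every feasible history $h$,
\[
V_n(h)=W_n(S(h))=\sup_{\theta\in\Delta(J(h))}U_n(w_\theta\mid h).
\]
\end{Lem}

The point to prove is that if $w$ guarantees $v$, then $W_n(S(h))\ge v$. Describe a response by its row $z$ and the agent's payoff $u$ under $w$. A change of cost moves $u$ and all entries of $z$ by the same amount, so $z-u\one$ depends only on the output distribution. The differences that distributions generate form a convex set $C$. The differences at which nature would hold the principal below $v$ form a convex set $D$, which misses $C$ and is closed downward. The normal $\theta$ of a separating hyperplane then secures $v$ in the game on tables.

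This argument requires that some compatible action be strictly better for the agent than every known one. If none is, $w$ teaches the principal nothing. She then does almost as well by adding a small share of the residual output to a suitable contract $w_j$.

\subsection{Proof Step 3: Existence of an Optimal Contract}
Give contracts the uniform norm, and give histories of a fixed length the product topology.

\begin{Lem}\label{lem:exist}
For every $n\ge1$, the supremum over best responses in \eqref{eq:U} is attained. On the feasible histories of any fixed length, $U_n(w_\theta\mid h)$ is upper semicontinuous in $(h,\theta)$, and $V_n(h)$ is upper semicontinuous in $h$.
\end{Lem}

Since $\Delta(J)$ is compact, Lemmas~\ref{lem:value} and~\ref{lem:exist} give the theorem.

\section{Conclusion}\label{sec:concl}
The optimality of linear contracts under exploration follows from the same kind of separation as in the static problem. The dynamic structure enters through one fact: the continuation value is convex and nondecreasing in the table of surpluses and negated incentive gaps. The proof also shows that the optimal guarantee depends on the history only through this table, and that it is computed by the single recursion \eqref{eq:W}.

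\appendix
\numberwithin{equation}{section}
\section{Proofs of Results in the Main Text}\label{app:proofs}

We use two textbook results.
\begin{itemize}
\item \emph{Separation} \citep[Theorem 11.3]{Rock}. If $C,D\subseteq\R^J$ are nonempty, convex and disjoint, then some $\theta\ne0$ satisfies $\sup_{d\in D}\theta\cdot d\le\inf_{d\in C}\theta\cdot d$.
\item \emph{Maximum theorem} \citep[Lemma 17.30 and Theorem 17.31]{AB}. Let $\Gamma$ be a correspondence between metric spaces with nonempty compact values, and let $\phi$ be a real function on its graph. (i) If $\Gamma$ and $\phi$ are continuous, the correspondence of maximizers of $\phi(x,\cdot)$ on $\Gamma(x)$ is upper hemicontinuous with nonempty compact values. (ii) If $\Gamma$ is upper hemicontinuous and $\phi$ is upper semicontinuous, the maximum is attained and is upper semicontinuous in $x$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
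Let $B=\sup_iS_{i*}\ge0$. We show by induction that $W_n$ is convex and nondecreasing, with $0\le W_n(S)\le B\sum_{m=0}^{n-1}\beta^m$. This is trivial for $W_0=0$. Assume it for $W_{n-1}$. In particular, $G_n$ is finite exactly at legal borders.

\emph{Bounds.} If $\theta=e_*$, then $z_*+f_o=0$ for every $z$, so $W_n(S)\ge0$. Against any $\theta$, nature can play $z=Be_*$. This row is at least every row of $S$, so the border is legal. It pays at most $B$ and leaves $B$ unchanged, which gives the upper bound.

\emph{Convexity.} The legal borders form a convex set and $S[z,f]$ is linear in $(S,z,f)$, so $G_n$ is jointly convex. For fixed $\theta$, the column $S\theta-(\theta\cdot z)\one$ is linear in $(S,z)$. The infimum over $z$ in \eqref{eq:W} is therefore convex in $S$, with values in $[-\infty,\infty)$. Hence so is the supremum over $\theta$.

\emph{Monotonicity.} Let $S\preceq S'$, and let $(z,f)$ be at most the restriction of $(z',f')$ to the columns and rows of $S$. If $(z',f')$ is legal, then so is $(z,f)$, and $S[z,f]\preceq S'[z',f']$. Thus
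\begin{equation}\label{eq:mono}
G_n(S,z,f)\le G_n(S',z',f').
\end{equation}
With $S'=S$, this says that $G_n$ is nondecreasing in the border. Now extend any $\theta$ for $S$ by zeros to a vector $\theta'$ for $S'$. Given $z'$, let $z$ be its restriction. Then $\theta\cdot z=\theta'\cdot z'$, and $S\theta\le S'\theta'$ on the rows of $S$. So \eqref{eq:mono} applies to the two borders in \eqref{eq:W}, and $W_n(S)\le W_n(S')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
We argue by induction on $n$. Assume that $V_{n-1}(h')=W_{n-1}(S(h'))$ for feasible histories $h'$ of all lengths, as is trivially true for $n=1$. Fix a feasible $h$ with table $S$. For a contract $w$, define
\[
p=\big(\ip w{b_i}\big)_{i\in I},\qquad \bar p=\max_ip_i,\qquad \psi(z,u)=G_n(S,z,p-u\one).
\]
By Lemma~\ref{lem:table}, $\psi$ is convex and is nondecreasing in $z$. It is finite exactly when $u\ge\bar p$ and $z_j\le0$ for all $j\ne*$. By \eqref{eq:border} and the induction hypothesis, every best response $a$ to $w$ in a technology in $\Omega(h)$ satisfies
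\begin{equation}\label{eq:interim}
U_n(w\mid h,a)=\psi\big(r(a),\ip wa\big).
\end{equation}
For $w=w_\theta$, \eqref{eq:mixcol} shows that this is one of the terms of the infimum in \eqref{eq:W}. Hence
\[
W_n(S)\le\sup_\theta U_n(w_\theta\mid h)\le V_n(h).
\]
It remains to fix an arbitrary contract $w$, put $v=U_n(w\mid h)$, and show that $v\le W_n(S)$.

\medskip\noindent
\emph{Case 1: some compatible $\tilde a$ has $\ip w{\tilde a}>\bar p$.} Consider the convex subsets of $\R^J$
\[
C=\big\{r(a)-\ip wa\one:\ a\in\Delta(Y)\times\R\big\},\qquad
D=\big\{z-u\one:\ u>\bar p,\ \psi(z,u)<v\big\}.
\]
The vector $r(a)-\ip wa\one$ does not depend on the cost of $a$. In particular, $C$ is bounded.

The two sets are disjoint. Suppose that $z-u\one=r(a)-\ip wa\one$ with $u>\bar p$ and $\psi(z,u)<v$. Adjust the cost of $a$ so that $\ip wa=u$; then $r(a)=z$. Since $\psi(z,u)$ is finite, $a$ is compatible. Since $u>\bar p$, it is the unique best response in $K\cup\{a\}\in\Omega(h)$. Then \eqref{eq:interim} gives $v\le\psi(z,u)$, a contradiction.

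If $D$ is nonempty, separate it from $C$ by a vector $\theta\neq0$. Lowering a coordinate of a point of $D$ keeps it in $D$, so $\theta\ge0$, and we normalize $\theta$ to lie in $\Delta(J)$. If $D$ is empty, take any $\theta\in\Delta(J)$. In either case, with $\gamma=\inf_{d\in C}\theta\cdot d$,
\begin{align}
&\theta\cdot r(a)-\ip wa\ge\gamma&&\text{for every action }a,\label{eq:sepC}\\
&\psi(z,u)\ge v&&\text{whenever }u>\bar p\text{ and }\theta\cdot z-u>\gamma.\label{eq:sepD}
\end{align}

The conclusion of \eqref{eq:sepD} also holds when $u\ge\bar p$ and $\theta\cdot z-u\ge\gamma$. To see this, take $\tilde z=r(\tilde a)$ and $\bar p<\tilde u<\ip w{\tilde a}$. Then $\psi(\tilde z,\tilde u)$ is finite, and $\theta\cdot\tilde z-\tilde u>\gamma$ by \eqref{eq:sepC}. For $\epsilon\in(0,1)$, the point $(1-\epsilon)(z,u)+\epsilon(\tilde z,\tilde u)$ thus meets both strict inequalities. Convexity gives $v\le(1-\epsilon)\psi(z,u)+\epsilon\psi(\tilde z,\tilde u)$, and we let $\epsilon\to0$.

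Now take any $z\in\R^J$ and put $u=\theta\cdot z-\gamma$. Applying \eqref{eq:sepC} to the known actions gives $p\le S\theta-\gamma\one$, that is, $p-u\one\le S\theta-(\theta\cdot z)\one$. Since $G_n$ is nondecreasing in the border,
\[
G_n\big(S,z,S\theta-(\theta\cdot z)\one\big)\ \ge\ \psi(z,u)\ \ge\ v .
\]
The last inequality is the previous paragraph if $u\ge\bar p$, and $\psi(z,u)=+\infty$ otherwise. Hence $W_n(S)\ge v$.

\medskip\noindent
\emph{Case 2: every compatible action gives the agent at most $\bar p$ under $w$.} Since $K\in\Omega(h)$, it suffices to show that $U_n(w\mid h,a)\le W_n(S)$ for each $a=(F,c)\in BR(w\mid K)$. Such an $a$ is a best response in every technology in $\Omega(h)$, so $\Omega(h,w,a)=\Omega(h)$. By \eqref{eq:family} and the induction hypothesis,
\begin{equation}\label{eq:nothing}
U_n(w\mid h,a)=r_*(a)-\bar p+\beta W_{n-1}(S).
\end{equation}

We claim that some $j\ne*$ has $r_j(a)=0$ and $u_j\le\bar p$. Otherwise, choose $\tilde u>\bar p$ such that $\tilde u<u_j$ for all $j\ne*$ with $r_j(a)=0$. The pair $a_\epsilon=\big((1-\epsilon)F+\epsilon\delta_0,\ (1-\epsilon)c-\epsilon\tilde u\big)$ satisfies
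\[
r_j(a_\epsilon)=(1-\epsilon)r_j(a)+\epsilon(\tilde u-u_j),\qquad
\ip w{a_\epsilon}=(1-\epsilon)\bar p+\epsilon\tilde u>\bar p .
\]
For small $\epsilon>0$ it is compatible, which contradicts the assumption of Case~2.

Take $j$ as in the claim, and let $\theta=\epsilon e_*+(1-\epsilon)e_j$ with $\epsilon\in(0,1)$. Suppose that $z$ and $f=S\theta-(\theta\cdot z)\one$ form a legal border. Since $r(a)$ is a row of $S$ and $f\le0$,
\[
\epsilon\, r_*(a)=\theta\cdot r(a)\le\theta\cdot z\le\epsilon z_* .
\]
Using this together with $S_{oj}=-u_j$, $z_j\le0$ and $u_j\le\bar p$, we get
\[
z_*+f_o=(1-\epsilon)(z_*-z_j-u_j)\ge(1-\epsilon)\big(r_*(a)-\bar p\big).
\]
Also $S\preceq S[z,f]$. Hence $W_n(S)\ge(1-\epsilon)(r_*(a)-\bar p)+\beta W_{n-1}(S)$. As $\epsilon\to0$, the right-hand side tends to \eqref{eq:nothing}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Assume inductively that $V_{n-1}$ is upper semicontinuous, as $V_0$ is, and let $h$ range over the feasible histories of a fixed length. For any technology $A$, raise costs just enough to make its actions compatible with $h$:
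\[
A^h=K(h)\cup\big\{(F,c+\rho_h(F,c)):(F,c)\in A\big\},\qquad
\rho_h(a)=\max\Big\{0,\max_{j\ne*}r_j(a)\Big\}.
\]
Then $A^h\in\Omega(h)$, and $A^h=A$ if $A\in\Omega(h)$. Therefore
\[
U_n(w\mid h)=\inf_A\ \sup_{a\in BR(w\mid A^h)}U_n(w\mid h,a),
\]
where $A$ now ranges over all technologies, a set that does not depend on $h$.

Fix $A$. The payoff $\ip wa$ is continuous in $(w,a)$, so $\rho_h(a)$ is continuous in $(h,a)$. Thus $h\mapsto A^h$ is a continuous correspondence with compact values. By part~(i) of the maximum theorem, $BR(w\mid A^h)$ is upper hemicontinuous in $(h,w)$, with nonempty compact values. On its graph, $(h,w,a)$ is feasible and $U_n(w\mid h,a)$ is upper semicontinuous. By part~(ii), the supremum over $a$ is attained and is upper semicontinuous in $(h,w)$.

An infimum of upper semicontinuous functions is upper semicontinuous, and $w_\theta$ is continuous in $(h,\theta)$. So $U_n(w_\theta\mid h)$ is upper semicontinuous in $(h,\theta)$. By Lemma~\ref{lem:value}, $V_n(h)$ is its supremum over the compact set $\Delta(J)$, and part~(ii) shows that $V_n$ is upper semicontinuous.
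\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:value}, $V_n(h)=\sup_\theta U_n(w_\theta\mid h)$. By Lemma~\ref{lem:exist}, this supremum and the one over best responses are attained. Offering a maximizing $w_\theta$ at each feasible history is an optimal policy. Under independent or advancing technology, $w_\theta(y)=\theta_*y$. Under constant technology, $w_\theta$ is linear whenever $w_1,\dots,w_k$ are.
\end{proof}

\end{document}
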